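\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{\mathbf x}

\title{Strong Domination from Reflection Groups\\ and the Series-Parallel Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replace each edge of the graph of a regular polytope, of degree $d\ge2$, by a copy of $K_{s,m}$ attached at two vertices of its part of size $m\ge3$. We prove that the result is strongly dominating if and only if $s$ and $m$ are even and $m\ge ds$. Chen's parity theorem is the case of a cycle with $s=2$. Our theorem extends to hypergraphs built from any finite reflection group, and yields $\exp(\Omega(n^{1/3}))$ strongly dominating, non-seminorming graphs on at most $n$ vertices. We also determine all connected series-parallel strongly dominating graphs and all connected series-parallel cyclic sources. This proves a conjecture and solves a problem of Chen. Each classification contains a new exceptional example.
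\end{abstract}

\section{Introduction}

A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to\mathbb R$. For a graph $H$ with at least one edge, put
\[
 t_H(W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}dx_v,
 \qquad p_H(W)=|t_H(W)|^{1/e(H)}.
\]
The graph $H$ is \emph{strongly dominating} if $p_F(W)\le p_H(W)$ for all kernels $W$ and all non-empty subgraphs $F\subseteq H$. Seminorming graphs and even paths have this property, and Conlon and Lee \cite[Section~6]{CLdom} asked for other examples.

Chen \cite{Chen} found such examples by cyclic amalgamation. Let $B$ be a graph with two roots $\ell,r$. A \emph{chain} of copies of $B$ is formed by gluing $r$ in each copy to $\ell$ in the next, and is rooted at its two free roots. Identifying the roots of a chain of $q$ copies gives the \emph{cyclic amalgam} $C_q(B)$. Chen's parity theorem \cite[Theorem~1.2]{Chen} says that, for $K_{2,m}$ rooted in its part of size $m$, the graph $C_q(K_{2,m})$ is strongly dominating exactly when $m$ is even.

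Call a birooted graph $B$ with non-adjacent roots a \emph{universal source} if $C_q(B)$ is strongly dominating for every even $q\ge2$. For \emph{root-reversible} $B$, where some automorphism swaps the roots, these are the universal even-Schatten blocks of \cite[Theorem~1.1]{Chen}.

Our first result extends the parity theorem from $K_{2,m}$ to $K_{s,m}$, and from cycles to the following graphs and hypergraphs. Let $\Gamma$ be a finite reflection group with set of simple reflections $S$, and write $\Gamma_J=\langle J\rangle$. Choose $\sigma\in S$ and subsets $S_0,S_1,\dots,S_k\subseteq S\setminus\{\sigma\}$, not necessarily distinct, such that
\[
 S_0\subseteq S_1\cap\dots\cap S_k
 \qquad\text{and}\qquad \sigma\text{ commutes with every element of }S_0 .
\]
The associated \emph{template} is a $2k$-uniform hypergraph $G$, possibly with multiple edges. Its vertex set is the disjoint union of the sets $V_i=\Gamma/\Gamma_{S_i}$ for $1\le i\le k$. Each coset $g\Gamma_{S_0\cup\{\sigma\}}$ contributes the edge
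\[
 \{\,g\Gamma_{S_i},\ g\sigma\Gamma_{S_i}:1\le i\le k\,\}.
\]
For $m>2k$, form the graph $G[s,m]$ by taking a copy of $K_{s,m}$ for each edge of $G$ and identifying $2k$ vertices in its part of size $m$ with the vertices of that edge. The other $m-2k$ vertices of that part are called \emph{private}.

\begin{theorem}[Parity theorem for templates]\label{thm:main}
Let $G$ be a connected $2k$-uniform template of maximum degree $d\ge2$, and let $m>2k$. If $s\ge2k$, then
\[
 G[s,m]\text{ is strongly dominating}
 \quad\Longleftrightarrow\quad
 s\text{ and }m\text{ are even and }m\ge ds .
\]
If $v(G)\le e(G)$, and in particular if $k=1$, then $s\ge2k$ is also necessary for strong domination. None of the graphs $G[s,m]$ is seminorming.
\end{theorem}

The graph of a regular polytope with standard generators $\rho_0,\dots,\rho_{n-1}$ is a template: take $k=1$, $\sigma=\rho_0$, $S_1=\{\rho_1,\dots,\rho_{n-1}\}$ and $S_0=\{\rho_2,\dots,\rho_{n-1}\}$. This covers complete graphs and hypercubes as well as cycles. Chen's graphs arise from dihedral groups with $s=2$. Repeating the set $S_1$ of a cycle $k$ times gives $2k$-connected examples.

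Chen's family has $O(n\log n)$ members on at most $n$ vertices. Templates give many more.

\begin{corollary}\label{cor:count}
There are $\exp(\Omega(n^{1/3}))$ pairwise non-isomorphic connected strongly dominating graphs on at most $n$ vertices that are not seminorming. The same lower bound holds for root-reversible universal sources.
\end{corollary}

In the opposite direction, Chen classified the connected outerplanar strongly dominating graphs and the root-reversible outerplanar sources \cite[Theorems~1.3 and~1.4]{Chen}. We extend both results to \emph{series-parallel}, that is, $K_4$-minor-free, graphs. Let $R_{n,c}$ be obtained from $C_n$ by replacing every edge with $c$ paths of length two. Let $\mathcal E$ consist of two copies of $K_{2,4}$ glued at a vertex of degree two. The path $P_j$ has $j$ edges.

\begin{theorem}[Series-parallel classification]\label{thm:sp}
A connected series-parallel graph with at least one edge is strongly dominating if and only if it is one of
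\[
 K_2,\quad P_{2t},\quad K_{1,2t},\quad C_{2t+2},\quad K_{2,2t},\quad R_{n,2t},\quad\mathcal E
 \qquad(t\ge1,\ n\ge3).
\]
In particular, every $2$-connected series-parallel strongly dominating graph is seminorming.
\end{theorem}

The last assertion is \cite[Conjecture~6.1]{Chen}. The next theorem solves \cite[Problem~6.2]{Chen}, without assuming root-reversibility and from a single cyclic length. Let $\mathcal R$ be $R_{4,2}$ rooted at two vertices of degree two at distance four.

\begin{theorem}[Series-parallel sources]\label{thm:sources}
Let $B$ be a connected series-parallel graph with two non-adjacent roots. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $B$ is a universal source.
\item $C_q(B)$ is strongly dominating for some $q\ge4$.
\item $B$ is a path rooted at its ends, or a chain of copies of one of the following: $K_{2,2t}$ rooted in its part of size $2$; $K_{2,2t}$ rooted in its part of size $2t$; or $\mathcal R$.
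\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:main} uses the folding method of Conlon and Lee \cite{CLrefl}. Incidence graphs of templates are among the layered reflection graphs studied, for non-negative kernels, in \cite{CLdom,Coregliano}. As in \cite{CLdom}, folding reduces the problem to highly symmetric subgraphs. We compare these by a random translation, which turns shared vertices into private ones, and by log-convexity in the number of private vertices. For the classifications, the main tool is a signed kernel that forces the edge set to split into equal copies of $K_{2,c}$.

Section~2 collects known tools, and Section~3 proves Theorem~\ref{thm:main} and Corollary~\ref{cor:count}. Section~4 treats $\mathcal E$ and $\mathcal R$. Section~5 proves the two classifications, and Section~6 records what remains open.

\section{Preliminaries}

Isolated vertices do not affect densities, and we discard them unless we say otherwise.

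\begin{lemma}[Known obstructions]\label{lem:known}
Let $H$ be connected and strongly dominating.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H$ is bipartite, and all vertices of one class have degree $\Delta(H)$.
\item Every degree is even or equal to $1$. If $H$ contains a cycle, then every degree is even.
\item Every connected subgraph $F$ with an edge satisfies $\dfrac{v(H)-1}{e(H)}\le\dfrac{v(F)-1}{e(F)}$.
\end{enumerate}
Moreover, the strongly dominating trees are exactly $K_2$, $P_{2t}$ and $K_{1,2t}$ for $t\ge1$.
\end{lemma}

Parts (a) and (c) are in \cite[Section~2]{CLdom}. Part (b) and the statement on trees are in \cite[Section~5]{Chen}.

A graph $H$ is \emph{seminorming} if $p_H$ is a seminorm. Such graphs are strongly dominating \cite{Hatami,CLdom} and edge-transitive \cite{Hatami,Sidorenko}. By \cite[Theorem~1.3]{CLrefl}, if $J,J'\subseteq S$ are disjoint, then the bipartite graph joining $g\Gamma_J$ to $g\Gamma_{J'}$ for all $g\in\Gamma$ is seminorming. Dihedral groups give the even cycles. There is a reflection group of every even order, so direct products give $K_{s,m}$ for even $s,m$. The product of the dihedral group of order $2n$ with a reflection group of order $2t$, whose generators are all placed in $J$, gives $R_{n,2t}$.

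Finner's inequality \cite{Finner} states that $\int\prod_jg_j\le\prod_j\|g_j\|_{L^d}$ for non-negative functions on a product probability space, provided that each coordinate occurs in at most $d$ of them. We write $\|\cdot\|_{S_p}$ for Schatten norms, which decrease with $p$ and satisfy H\"older's inequality \cite{Simon}.

A reflection $\rho$ has two \emph{folds} $\rho^+$ and $\rho^-$. Each is the identity on one closed side of the mirror and equals $\rho$ on the other side. The next lemma is the chessboard estimate of \cite{FILS} in the setting of \cite{CLrefl}. We include the standard proof.

\begin{lemma}[Chessboard estimate]\label{lem:chess}
Let $\Phi$ be the orbit of a point under a finite reflection group $\Gamma$, and let $\Lambda$ be a finite set. Suppose that $Z:\Lambda^\Phi\to[0,\infty)$ satisfies
\begin{equation}\label{eq:fold}
 Z(\omega)^2\le Z(\omega\circ\rho^+)\,Z(\omega\circ\rho^-)
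\end{equation}
for every $\omega$ and every reflection $\rho\in\Gamma$. Write $Z(\lambda)$ for the value of $Z$ at the constant map $\lambda$. Then $Z(\omega)\le\prod_{\phi\in\Phi}Z(\omega_\phi)^{1/|\Phi|}$.
\end{lemma}

\begin{proof}
Let $z$ be the point of $\Phi$ in the closed fundamental chamber. Folds towards this chamber fix $z$. Any other point of $\Phi$ is moved strictly closer to a fixed interior point of the chamber by some such fold, and hence is taken to $z$ by a sequence of them. Treating the points one at a time, we obtain a composition of folds that is constant on $\Phi$.

Choose numbers $c_\lambda>Z(\lambda)^{1/|\Phi|}$ and put $Z'(\omega)=Z(\omega)/\prod_\phi c_{\omega_\phi}$. Then $Z'$ also satisfies \eqref{eq:fold}, so its set of maximizers is closed under composition with folds. It therefore contains a constant map, where $Z'<1$. Now let $c_\lambda$ decrease to $Z(\lambda)^{1/|\Phi|}$.
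\end{proof}

\section{Complete-bipartite replacements of templates}

\subsection{Half-edge states}

Fix a template $G$, an even integer $s\ge2$ and a kernel $W$. Call the elements of $\Phi=\Gamma/\Gamma_{S_0}$ \emph{half-edges}. A half-edge $\phi=g\Gamma_{S_0}$ determines the edge $a(\phi)=g\Gamma_{S_0\cup\{\sigma\}}$ and the vertices $v_i(\phi)=g\Gamma_{S_i}$. Since $\sigma$ commutes with $S_0$, every edge has exactly two half-edges. Each of them carries $k$ of its $2k$ vertices.

Identify $[0,1)$ with $\mathbb R/\mathbb Z$. For $\bx\in[0,1]^s$ put
\[
 U(\bx,y)=\prod_{j=1}^sW(x_j,y),\qquad D(\bx)=\int U(\bx,y)\,dy .
\]
A \emph{state} is a triple $\lambda=(I,p,\theta)$, where $I\subseteq[k]$, $p\ge0$ is an integer, and $\theta\in(\mathbb R/\mathbb Z)^k$. Its function is
\[
 f_\lambda(\bx;y_1,\dots,y_k)=D(\bx)^p\prod_{i\in I}U(\bx,y_i+\theta_i).
\]
Thus $I$ records the retained shared vertices and $p$ counts the retained private ones. For an assignment $\omega$ of states to half-edges, let
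\[
 Z(\omega)=\int\prod_{\phi\in\Phi}f_{\omega_\phi}\bigl(\bx_{a(\phi)};y_{v_1(\phi)},\dots,y_{v_k(\phi)}\bigr)
 \prod_{a\in E(G)}d\bx_a\prod_{v\in V(G)}dy_v .
\]
If $\omega$ is constantly $(I,p,\theta)$, then translating the variables of each $V_i$ shows that $Z(\omega)$ does not depend on $\theta$. We denote this value by $Z(I,p)$.

\begin{lemma}\label{lem:states}
If $\omega_\phi=(I_\phi,p_\phi,\theta_\phi)$, then $0\le Z(\omega)\le\prod_\phi Z(I_\phi,p_\phi)^{1/|\Phi|}$.
\end{lemma}

\begin{proof}
Take the two factors belonging to an edge $a$, expand each $D$ as an integral, and integrate over $\bx_a$. The $s$ coordinates of $\bx_a$ contribute equal factors, so the result is an integral of an $s$th power. It is therefore a non-negative function of the variables $y_v$ with $v\in a$. In particular, $Z(\omega)\ge0$.

We verify \eqref{eq:fold}. Realize each $\Gamma/\Gamma_J$ as the orbit of a point of the closed fundamental chamber with stabilizer $\Gamma_J$ \cite[Chapter~1]{Humphreys}. Relative to a reflection $\rho$, each coset is then positive, negative, or fixed. The points $\phi$, $a(\phi)$ and $v_i(\phi)$ lie in a common closed chamber. So a positive half-edge involves only positive or fixed variables, and a negative one involves only negative or fixed variables.

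If $\rho$ fixes $\phi$, then it fixes $a(\phi)$, the other half-edge of $a(\phi)$, and every vertex of $a(\phi)$. Integrate out $\bx_a$ for all edges of this kind. By the first paragraph, this produces a weight $w\ge0$ that depends only on fixed variables. It is the same for $\omega$ and for $\omega\circ\rho^\pm$.

Let $g_+$ be the product of the factors of the positive half-edges, integrated over the positive variables, and define $g_-$ likewise. Integrating over the remaining fixed variables gives
\[
 Z(\omega)=\int w\,g_+g_-,\qquad Z(\omega\circ\rho^\pm)=\int w\,g_\pm^2 .
\]
Cauchy--Schwarz yields \eqref{eq:fold}. Apply Lemma~\ref{lem:chess} to the finite set of states used by $\omega$.
\end{proof}

\begin{lemma}[Convexity and splitting]\label{lem:two}
For every $I\subseteq[k]$,
\begin{align}
 Z(I,p)^2&\le Z(I,p-1)\,Z(I,p+1) &&(p\ge1),\label{eq:convex}\\
 Z(I,p+1)&\le Z(I\cup\{i\},p) &&(p\ge0,\ i\notin I).\label{eq:split}
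\end{align}
\end{lemma}

\begin{proof}
Give the two halves of every edge the states $(I,p-1,0)$ and $(I,p+1,0)$. The integrand is that of $Z(I,p)$, so Lemma~\ref{lem:states} gives \eqref{eq:convex}.

Next give each $\phi$ the state $(I\cup\{i\},p,\theta_\phi)$, where the $i$th coordinates of the $\theta_\phi$ are independent and uniform, and the other coordinates vanish. Averaging over $\theta_\phi$ replaces the factor indexed by $i$ with $D(\bx_{a(\phi)})$. Hence $\E Z(\omega)=Z(I,p+1)$. For each outcome, Lemma~\ref{lem:states} gives $Z(\omega)\le Z(I\cup\{i\},p)$.
\end{proof}

\subsection{The parity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $H=G[s,m]$. Suppose first that $s\ge2k$, that $m\ge ds$, and that both are even. Put $h=m/2$ and $N=s|\Phi|=2s\,e(G)$, so that $e(H)=Nh$ and $t_H(W)=Z([k],h-k)$. Fix $P>p_H(W)$. It suffices to prove $|t_F(W)|\le P^{e(F)}$ for all $F\subseteq H$.

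\medskip\noindent\emph{Step 1: constant states.} We claim that
\begin{equation}\label{eq:constant}
 Z(I,p)\le P^{N(|I|+p)}\qquad(I\subseteq[k],\ 0\le p\le h-|I|).
\end{equation}
Repeated use of \eqref{eq:split} gives $Z(I,h-|I|)\le Z([k],h-k)\le P^{Nh}$, which is the case $p=h-|I|$. Since $Z(\varnothing,h)=t_{K_{s,m}}(W)^{e(G)}$, it also gives $p_{K_{s,m}}(W)\le P$.

For $p=0$ we may assume $I\ne\varnothing$. Integrate out the variables $\bx_a$ and apply Finner's inequality:
\[
 Z(I,0)=\int\prod_{a\in E(G)}\Bigl(\int\prod_{i\in I}\prod_{v\in a\cap V_i}W(x,y_v)\,dx\Bigr)^{s}dy
 \le t_{K_{2|I|,ds}}(W)^{e(G)/d}.
\]
The graph $K_{2|I|,ds}$ is a subgraph of the seminorming graph $K_{s,m}$. So the right side is at most $P^{2|I|s\,e(G)}=P^{N|I|}$.

By \eqref{eq:convex} and the AM--GM inequality, $Z(I,p)P^{-N(|I|+p)}$ is convex in $p$. It is at most $1$ at both ends of the range, which proves \eqref{eq:constant}.

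\medskip\noindent\emph{Step 2: subgraphs preserving twins.} Suppose that, in each copy of $K_{s,m}$, the vertices of the part of size $s$ all have the same neighbourhood in $F$. Divide the private vertices of each copy equally between its two half-edges. Then $t_F(W)=Z(\omega)$ for states $(I_\phi,p_\phi,0)$ with $p_\phi\le h-k$, and $e(F)=s\sum_\phi(|I_\phi|+p_\phi)$. Lemma~\ref{lem:states} and \eqref{eq:constant} give $0\le t_F(W)\le P^{e(F)}$.

\medskip\noindent\emph{Step 3: arbitrary subgraphs.} Number the vertices in each part of size $s$. Let $F_j$ be the subgraph in which all vertices of each such part have the $F$-neighbourhood of its $j$th vertex. Integrating out these parts, we have $t_F(W)=\int g_1\cdots g_s$, where $g_j$ is the contribution of the $j$th vertices, and $t_{F_j}(W)=\int g_j^s$. As $s$ is even, H\"older's inequality gives
\begin{equation}\label{eq:twins}
 |t_F(W)|\le\prod_{j=1}^st_{F_j}(W)^{1/s},\qquad\text{while}\qquad e(F)=\frac1s\sum_{j=1}^se(F_j).
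\end{equation}
Step 2 now shows that $H$ is strongly dominating.

\medskip\noindent\emph{Step 4: necessity.} The graph $H$ has an edge with end degrees $m,s$ and an edge with end degrees $m,ds$. It is not edge-transitive, so it is not seminorming.

Suppose that $H$ is strongly dominating. The class containing the private vertices is not regular, so Lemma~\ref{lem:known}(a) gives $m\ge ds$. If $s\ge2k$, then Lemma~\ref{lem:known}(b) shows that $s$ and $m$ are even.

Finally, let $F$ be $H$ without its private vertices. Each private vertex adds $s$ edges, so Lemma~\ref{lem:known}(c) gives $e(F)\le s(v(F)-1)$. Here $e(F)=2ks\,e(G)$ and $v(F)=s\,e(G)+v(G)$, so
\begin{equation}\label{eq:slower}
 s\ge2k-\frac{v(G)-1}{e(G)} .
\end{equation}
If $v(G)\le e(G)$, this forces $s\ge2k$. When $k=1$, the template is $d$-regular, so $v(G)\le e(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
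Let $b\ge2$, and let $\mathcal F$ be a family of non-empty subsets of $[b]$ containing all singletons. Let $\Gamma$ be the product of the dihedral group $\langle\sigma,\tau\rangle$ of order $2q$ with $\mathbb Z_2^b=\langle u_1,\dots,u_b\rangle$. Take $S_0=\varnothing$, $S_1=\{\tau,u_1,\dots,u_b\}$, and one further set $\{u_i:i\in J\}$ for each $J\in\mathcal F$. Then $k\le2^b$ and $d=2^{b+1}$, so Theorem~\ref{thm:main} applies with $s=2^{b+1}$ and $m=4^{b+1}$.

The resulting graph is $C_q(B_{\mathcal F})$, where $B_{\mathcal F}$ does not depend on $q$. It has a class of $s$ twins for each point of the cube $\mathbb Z_2^b$. Its two roots are joined to all classes. For each subcube whose set of free coordinates lies in $\mathcal F$, two further vertices are joined to the classes in that subcube. The remaining vertices are private. Thus $B_{\mathcal F}$ is a root-reversible universal source with at most $2^b(s+m)\le6\cdot8^b$ vertices.

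The birooted graph $B_{\mathcal F}$ determines the twin classes and the chosen subcubes, including the edges of the cube. So it determines $\mathcal F$ up to a permutation of $[b]$. In turn, $C_3(B_{\mathcal F})$ determines $B_{\mathcal F}$, since the glued roots are the vertices of degree $m$ in the non-regular class. In both settings we obtain at least $2^{2^b-b-1}/b!$ isomorphism types. Take the largest $b$ with $18\cdot8^b\le n$.
\end{proof}

\section{Two exceptional examples}

Fix $W$ and put $K(x,y)=\int W(x,z)W(y,z)\,dz$. Let $\mathsf U:L^2([0,1])\to L^2([0,1]^2)$ have integral kernel $W(u,y)W(v,y)$. Then $\mathsf L=\mathsf U^*\mathsf U$ has kernel $K(y,y')^2$. Powers of $K$ below are pointwise.

\begin{proposition}\label{prop:E}
The graph $\mathcal E$ is strongly dominating.
\end{proposition}

\begin{proof}
Root $K_{2,4}$ at a vertex of degree two, and let $f_J(y)$ be the density of a subgraph $J$ with the root fixed at $y$. Put $P=p_{K_{2,4}}(W)=\|K\|_{L^4}^{1/2}$. For the full graph $J$ we have $p_{\mathcal E}(W)^8=\|f_J\|_2\ge\int f_J=P^8$.

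By the argument for \eqref{eq:twins} and Cauchy--Schwarz at the cut vertex, it suffices to prove $\|f_J\|_2\le P^{e(J)}$ for each proper subgraph $J$ in which the two vertices of degree four remain twins. Let $J$ retain $p$ of the three non-root vertices of degree two. If the root is isolated, then $|f_J|=|\int K^p|\le P^{2p}$. Otherwise $p\le2$ and $f_J=\mathsf U^*(K^p)$. Since $\|\mathsf U\|_{\mathrm{op}}^2\le\|\mathsf L\|_{S_2}=P^4$, we obtain $\|f_J\|_2\le P^2\|K^p\|_{L^2}\le P^{2+2p}$.
\end{proof}

The next proof uses the half-operator factorization of \cite[Sections~3 and~4]{Chen}. For a subgraph $J\subseteq\mathcal R$, let $\mathsf T_J$ be the operator whose kernel is the density of $J$ with both roots fixed.

\begin{proposition}\label{prop:R}
The graph $C_q(\mathcal R)$ is strongly dominating for every $q\ge2$.
\end{proposition}

\begin{proof}
Name the vertices of degree four $u,v,u',v'$, so that $\ell$ is adjacent to $u,v$, the root $r$ is adjacent to $u',v'$, and $u,u'$ have two common neighbours. Call the common neighbours of $u,u'$ and of $v,v'$ the four \emph{middle vertices}.

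Consider the involution of $H=C_q(\mathcal R)$ which, in each copy, exchanges $u,u'$ and their middle vertices with $v,v'$ and theirs. Its fixed vertices form an independent set separating the two halves. By Cauchy--Schwarz, we need only treat subgraphs $F$ invariant under this involution.

Cut each copy of $\mathcal R$ at its middle vertices. Then $t_F(W)$ is the trace of a product of $2q$ operators, one for each piece, and is bounded in absolute value by the product of their $S_{2q}$-norms. The square of such a norm equals $\|\mathsf T_J\|_{S_q}$, where $J\subseteq\mathcal R$ consists of the piece and its mirror image. The same factorization shows that $\mathsf T_{\mathcal R}$ is positive semidefinite. Hence, with $P=p_{R_{4,2}}(W)$,
\[
 p_H(W)^{16}=\|\mathsf T_{\mathcal R}\|_{S_q}\ge\langle\one,\mathsf T_{\mathcal R}\one\rangle=P^{16}.
\]
It remains to prove $\|\mathsf T_J\|_{S_2}\le P^{e(J)}$ for the subgraphs $J\ne\mathcal R$ that arise.

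If the roots are isolated in $J$, then $\mathsf T_J$ has the constant kernel $t_J(W)$, and the bound holds because $R_{4,2}$ is seminorming. Otherwise $\mathsf T_J=\mathsf U^*\mathsf M\mathsf U$, where $\mathsf M$ has kernel
\[
 K(u,v)^iK(u,u')^jK(v,v')^jK(u',v')^i,\qquad i\in\{0,1\},\quad j\in\{0,1,2\},
\]
and $e(J)=4(1+i+j)$. Note that $\|\mathsf U\|_{S_8}^2=\|\mathsf L\|_{S_4}=P^4$.

If $j\le1$, then $\|\mathsf M\|_{S_2}^2$ is the density of a subgraph of $R_{4,2}$ with $8(i+j)$ edges. So $\|\mathsf T_J\|_{S_2}\le\|\mathsf U\|_{\mathrm{op}}^2\|\mathsf M\|_{S_2}\le P^{4+4(i+j)}$. If $(i,j)=(0,2)$, then $\mathsf M=\mathsf L\otimes\mathsf L$, and $\|\mathsf T_J\|_{S_2}\le\|\mathsf U\|_{S_8}^2\|\mathsf M\|_{S_4}=P^{12}$. The remaining pair $(1,2)$ corresponds to $J=\mathcal R$.
\end{proof}

\section{Signed obstructions and series-parallel graphs}

Sections~2--4 show that every graph listed in Theorem~\ref{thm:sp} is strongly dominating, and that the $2$-connected ones are seminorming. They also give (iii)$\Rightarrow$(i) in Theorem~\ref{thm:sources}: the even amalgams of the listed sources are even cycles, graphs $K_{2,4t}$ or $R_{n,2t}$, graphs covered by Theorem~\ref{thm:main}, and graphs $C_n(\mathcal R)$. The implication (i)$\Rightarrow$(ii) is trivial.

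For the converses, trees are covered by Lemma~\ref{lem:known}. Throughout this section, $H$ is therefore strongly dominating and of one of two types:
\begin{itemize}
\item[(SP)] $H$ is a connected series-parallel graph containing a cycle;
\item[(CA)] $H=C_q(B)$, where $q\ge4$ and $B$ is connected and series-parallel, with non-adjacent roots.
\end{itemize}
In type (CA), call the $q$ glued roots \emph{junctions}. Deleting a junction leaves a series-parallel graph.

All degrees of $H$ are even. If $\Delta=\Delta(H)=2$, then $H$ is an even cycle, and in type (CA) the graph $B$ is a path rooted at its ends. So assume $\Delta\ge4$. Let $(X,Y)$ be the bipartition of $H$, with all vertices of $X$ of degree $\Delta$. The word \emph{block} has its usual graph-theoretic meaning.

\subsection{Sparsity}

Every non-empty series-parallel graph has a vertex of degree at most two \cite{Diestel}. We also need the following standard observation.

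\begin{lemma}\label{lem:theta}
Suppose that $u,v$ are joined in a series-parallel graph $J$ by three internally disjoint paths of length at least two. Then their interiors lie in three different components of $J-u-v$.
\end{lemma}

\begin{proof}
Otherwise a shortest path in $J-u-v$ between different interiors completes a subdivision of $K_4$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Every subgraph $C\subseteq H$ of minimum degree at least two satisfies $e(C)\le2v(C)-4$, with equality only if $C\cong K_{2,j}$ for some $j\ge2$. In type \textup{(CA)}, every such $K_{2,j}$ lies in one copy of $B$.
\end{lemma}

\begin{proof}
We first show that a bipartite series-parallel graph on $v\ge3$ vertices, isolated ones allowed, has at most $2v-4$ edges, with equality only for $K_{2,v-2}$. This is clear for $v=3$. For larger $v$, delete a vertex $z$ of degree at most two and use induction. Equality requires $z$ to have two neighbours in one class of $K_{2,v-3}$. By Lemma~\ref{lem:theta}, this class has size two.

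In type (CA), the graph $C$ is series-parallel unless it contains every junction and an edge of every copy of $B$. In that case its parts $C_i$ in the copies have at least three vertices each, so
\[
 e(C)\le\sum_i(2v(C_i)-4)=2v(C)-2q<2v(C)-4.
\]
Finally, a cycle not contained in one copy has length at least $2q$, whereas any two edges of $K_{2,j}$ lie on a common $4$-cycle.
\end{proof}

In particular, $H$ has a vertex of degree two. It lies in $Y$, so $|Y|>|X|$. In type (CA), the rotation of $H$ therefore preserves $X$ and $Y$, and all junctions lie in the same class.

Let $H^\circ$ be the simple graph on the vertices of degree at least four, in which two vertices are adjacent if they are adjacent in $H$ or have a common neighbour of degree two.

\begin{lemma}\label{lem:low}
Some vertex $x_*\in X$ has degree in $H^\circ$ at most two in type \textup{(SP)}, and at most three in type \textup{(CA)}. Consequently $H$ contains a $4$-cycle.
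\end{lemma}

\begin{proof}
In type (SP), the graph $H^\circ$ is a minor of $H$. In type (CA), take a junction $z$. Let $w=z$ if $z\in V(H^\circ)$, and otherwise let $w$ be a neighbour of $z$. Then $H^\circ-w$ is a non-empty minor of the series-parallel graph $H-z$. In both types we get a vertex $x_*$ of the required degree.

Vertices of $Y\cap V(H^\circ)$ keep their degree, so $x_*\in X$. Since $\Delta\ge4$, two neighbours of $x_*$ of degree two must have the same second neighbour.
\end{proof}

\subsection{The tiling obstruction}

Call a function $\tau$ on the subgraphs of $H$ a \emph{test} if it is a pointwise limit of functions $F\mapsto t_F(W)$. Tests are multiplicative over components. They are closed under limits and under multiplication by $\lambda^{e(F)}$, and they satisfy
\begin{equation}\label{eq:test}
 |\tau(F)|^{1/e(F)}\le|\tau(H)|^{1/e(H)} .
\end{equation}
Let $c$ be the largest even integer with $K_{2,c}\subseteq H$. By Lemma~\ref{lem:low}, $c\ge2$. Call a vertex of $Y$ \emph{shared} if its degree exceeds two.

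\begin{proposition}[Tiling]\label{prop:tiling}
The edges of $H$ can be partitioned into copies of $K_{2,c}$, each with exactly two vertices in $X$. If $c\ge4$, then either all of these copies or none of them contain a shared vertex.
\end{proposition}

\begin{proof}
Fix $a,p,\beta\in(0,1)$ and disjoint sets $\Omega_1,\Omega_2$ of measures $1/2$ and $\beta/2$. For small $\varepsilon>0$, let $N=\lceil p\varepsilon^{-2}\rceil$. On $\Omega_1$, with normalized measure, take independent variables $\xi_1,\dots,\xi_N$ equal to $\pm\varepsilon^{-1/4}$ with probability $a\varepsilon/2$ each, and to $0$ otherwise. Define $\eta_1,\dots,\eta_N$ on $\Omega_2$ in the same way, with $a$ replaced by $1$. Put
\[
 W(x,y)=W(y,x)=\sum_{i=1}^N\xi_i(x)\eta_i(y)\qquad(x\in\Omega_1,\ y\in\Omega_2),
\]
and let $W$ vanish elsewhere.

Let $F\subseteq H$ be connected. Expand $t_F(W)$, grouping together the edges that choose the same index $i$. Odd moments vanish, so
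\[
 t_F(W)=2^{-v(F)}\sum_{(A,A')}\beta^{|A'\cap V(F)|}\sum_\pi(N)_{|\pi|}\prod_{C\in\pi}a^{|A\cap V(C)|}\varepsilon^{v(C)-e(C)/2}.
\]
Here $(A,A')$ is $(X,Y)$ or $(Y,X)$, the symbol $(N)_j$ is a falling factorial, and $\pi$ runs over the partitions of $E(F)$ into subgraphs with all degrees even.

We take three limits in turn. First let $\varepsilon\to0$. A part $C$ has asymptotic weight
\[
 p\,a^{|A\cap V(C)|}\varepsilon^{v(C)-2-e(C)/2}.
\]
By Lemma~\ref{lem:sparse} the limit is finite, and only partitions into graphs $K_{2,j}$ with $j$ even survive. Next multiply by $p^{-e(F)/(2c)}$ and let $p\to0$. As $j\le c$, only partitions into copies of $K_{2,c}$ survive. Finally multiply by $a^{-e(F)/c}$ and let $a\to0$. We obtain the test
\[
 \tau(F)=2^{-v(F)}\Bigl(n_X(F)\,\beta^{|Y\cap V(F)|}+n_Y(F)\,\beta^{|X\cap V(F)|}\Bigr),
\]
where $n_A(F)$ counts the partitions of $E(F)$ into copies of $K_{2,c}$ with exactly two vertices in $A$.

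This test is positive on a copy of $K_{2,c}$, so $\tau(H)>0$. If $c=2$, then $n_X(H)=n_Y(H)$. If $c\ge4$, then $n_Y(H)=0$, because $Y$ contains a vertex of degree two. In either case $n_X(H)>0$.

Let $c\ge4$ and fix such a partition. If $F$ is a connected union of parts, then \eqref{eq:test} with $\beta\to0$ gives
\begin{equation}\label{eq:Yratio}
 |Y\cap V(F)|/e(F)\ge|Y|/e(H).
\end{equation}
Link two parts if they have a common vertex in $Y$, and let $F_1,F_2,\dots$ be the unions of the resulting connected classes. These graphs partition both $Y$ and $E(H)$, so equality holds in \eqref{eq:Yratio} for every $F_i$. A part without shared vertices is a class of ratio $1/2$, while any other class has a smaller ratio. The two kinds cannot both occur.
\end{proof}

\subsection{Neighbours of large degree}

\begin{lemma}\label{lem:neighbour}
If there is a shared vertex, then every vertex of $X$ has a shared neighbour.
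\end{lemma}

\begin{proof}
Let $D>2$ be the largest degree in $Y$, attained by $b$ vertices. Let $F$ consist of all edges at those vertices of $X$ that have a neighbour of degree $D$. We show that $F=H$.

Take a set $\Omega$ of measure $\varepsilon$. On its complement, let $\eta$ equal $M$ on a proportion $M^{-D}$ and equal $1$ elsewhere. Put $W(x,y)=W(y,x)=\varepsilon^{-1/\Delta}\eta(y)$ for $x\in\Omega$ and $y\notin\Omega$, and let $W$ vanish otherwise. Maps sending $Y$ into $\Omega$ contribute $O(\varepsilon^{|Y|-|X|})$ to $t_H(W)$. Thus, as $\varepsilon\to0$,
\[
 t_H(W)\to\prod_{y\in Y}\E\eta^{d_H(y)},\qquad \liminf t_F(W)\ge\prod_{y\in Y}\E\eta^{d_F(y)} .
\]
Both products tend to $2^b$ as $M\to\infty$. Hence $2^{b/e(F)}\le2^{b/e(H)}$, and $F=H$.
\end{proof}

\begin{lemma}\label{lem:cycle}
If the vertices of degree $\Delta$ induce a subgraph containing a cycle, then every vertex of $H$ has at least two neighbours of degree $\Delta$.
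\end{lemma}

\begin{proof}
Take a set $\Omega$ of measure $\varepsilon$ and a function $\chi:\Omega\to\{\pm1\}$ of mean zero. Let $f$ equal $\varepsilon^{-1/\Delta}$ on $\Omega$ and $1$ elsewhere. For $\gamma>0$, put $W(x,y)=\gamma\chi(x)\chi(y)f(x)f(y)$ on $\Omega^2$ and $W(x,y)=f(x)f(y)$ elsewhere. Letting $\varepsilon\to0$ gives the test
\[
 \tau(F)=\sum_A\gamma^{e(F[A])},
\]
where $A$ runs over the sets of vertices of $F$-degree $\Delta$ for which all degrees in $F[A]$ are even.

For $F=H$, choose such a set $A$ maximizing $b=e(H[A])$, with no isolated vertex in $H[A]$. An induced cycle shows that $b>0$. Let $F$ consist of the edges meeting $A$. As $\gamma\to\infty$, we have $\tau(F)\ge\gamma^b$ and $\tau(H)=O(\gamma^b)$, so \eqref{eq:test} forces $F=H$. Every vertex in $A$ has at least two neighbours in $A$, and every other vertex has all its neighbours in $A$.
\end{proof}

\subsection{Trees of complete bipartite blocks}

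\begin{lemma}\label{lem:tree}
Suppose that $H$ has $n\ge2$ blocks, each a copy of $K_{2,\Delta}$ with its part of size two in $X$. Then $n=2$ and $\Delta=4$, so $H\cong\mathcal E$.
\end{lemma}

\begin{proof}
All cut vertices lie in $Y$, and the incidence graph $\mathcal T$ between $Y$ and the blocks is a tree. We have $|X|=2n$ and $|Y|=n(\Delta-1)+1$. Call $\Sigma\subseteq Y$ \emph{even} if it meets every block in an even number of vertices. Put
\[
 \theta=\min\Bigl\{\frac{2|\Sigma|}{\sum_{y\in\Sigma}d_H(y)}:\ \Sigma\ne\varnothing\text{ is even}\Bigr\}.
\]

To bound $\theta$, start with a subtree of $\mathcal T$ containing $\min(n,3)$ blocks, each of degree at most two in the subtree. Extend it until each of its blocks has degree exactly two and each of its vertices in $Y$ has full degree. If it then contains $n'$ blocks, its vertices in $Y$ form an even set of size $n'+1$, whose degrees in $H$ sum to $4n'$. So $\theta\le(n'+1)/(2n')$. In particular $\theta\le3/4$, and $\theta\le2/3$ if $n\ge3$.

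Suppose that $n\ge3$ or $\Delta\ge6$. Then there is $\kappa>0$ with
\begin{equation}\label{eq:kappa}
 \frac{\theta\Delta-2}{\Delta-3+1/n}<\kappa<\frac{(1-\theta)\Delta}{2}.
\end{equation}
Indeed, for $n\ge3$ the left side is below $2/3$ and the right side is at least $2/3$. For $n=2$ and $\Delta\ge6$, the same holds with $3/4$.

For large $M$, partition $[0,1]$ into sets $\Omega,\Omega_0,\Omega_1$, the first two of measures $M^{-\kappa}$ and $M^{-1}$. Take $\chi:\Omega\to\{\pm1\}$ of mean zero. For $x\in\Omega$ put
\[
 W(x,y)=W(y,x)=
 \begin{cases}
 M^{\kappa/\Delta+\theta/2},&y\in\Omega_0,\\
 M^{\kappa/\Delta}\chi(x),&y\in\Omega_1,
 \end{cases}
\]
and let $W$ vanish elsewhere. For any graph, each assignment of its vertices to the three sets makes a non-negative contribution to the density, since all moments of $\chi$ are non-negative.

Suppose that $X$ is sent to $\Omega$, a set $\Sigma\subseteq Y$ to $\Omega_0$, and $Y\setminus\Sigma$ to $\Omega_1$. The contribution to $t_H(W)$ vanishes unless $\Sigma$ is even, and in that case it is
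\[
 (1+o(1))\,M^{\sum_{y\in\Sigma}(\theta d_H(y)/2-1)}=O(1).
\]
Assignments sending $Y$ to $\Omega$ contribute
\[
 O\bigl(M^{\,n\max(\theta\Delta-2,\,0)-\kappa(n(\Delta-3)+1)}\bigr)=o(1)
\]
by \eqref{eq:kappa}. Hence $t_H(W)=O(1)$.

Now let $\Sigma$ attain $\theta$. The forest induced in $\mathcal T$ by $\Sigma$ and its neighbours has a leaf. This leaf cannot be a block, so it is a vertex $z\in\Sigma$ of degree two in $H$. Delete $z$ from the assignment given by $\Sigma$. No vertex of $X$ changes its number of neighbours in $\Omega_1$, so
\[
 t_{H-z}(W)\ge(1+o(1))\,M^{1-\theta-2\kappa/\Delta}\longrightarrow\infty .
\]
This contradicts strong domination.
\end{proof}

\subsection{The classifications}

\begin{proof}[Proof of Theorems~\ref{thm:sp} and~\ref{thm:sources}]
Fix a partition from Proposition~\ref{prop:tiling} and call its parts \emph{tiles}. The two vertices of a tile in $X$ are its \emph{poles}. In type (CA), each tile lies in one copy of $B$, and we may use the same tiling in every copy.

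Each vertex of $X$ lies in $\mu=\Delta/c$ tiles. Two tiles with a common pole have no other common vertex, since they are edge-disjoint and $c$ is maximal. So the tiles at the vertex $x_*$ of Lemma~\ref{lem:low} supply disjoint sets of neighbours of $x_*$ in $H^\circ$. Each supplies at least one neighbour, and at least two if it contains a shared vertex.

\medskip\noindent\emph{Case 1: there is no shared vertex.}
Then $H^\circ$ is a connected $\mu$-regular graph on $X$, and $H$ is obtained by replacing its edges with $c$ paths of length two. If $\mu=1$, then $H\cong K_{2,c}$, which is not of type (CA). If $\mu=2$, then $H\cong R_{n,c}$. In type (CA), the junctions lie in at least two tiles and hence in $X$, so $\mu=2$ makes $B$ a chain of copies of $K_{2,c}$ rooted at their poles.

By Lemma~\ref{lem:low}, the only other possibility is $\mu=3$ in type (CA). Then $H^\circ=C_q(B^\circ)$ for a connected graph $B^\circ$, one of whose roots is a leaf. Deleting that root leaves a connected graph with $b$ vertices and $3b/2-1$ edges, where $H^\circ$ has $qb$ vertices and $3qb/2$ edges. The replacement turns a graph with $v$ vertices and $e$ edges into one with $v+ce$ vertices and $2ce$ edges. Lemma~\ref{lem:known}(c) therefore gives
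\[
 \frac{qb-1}{3qb/2}\le\frac{b-1}{3b/2-1}.
\]
This says that $qb\le3b-2$, which is false.

\medskip\noindent\emph{Case 2: there is a shared vertex and $c\ge4$.}
Every tile contains a shared vertex, so $2\mu\le3$. Thus $\mu=1$ and $c=\Delta$. The poles of a tile have no neighbours outside it. By Lemma~\ref{lem:theta}, the tiles are therefore the blocks of $H$ in type (SP), and the blocks of the copies of $B$ in type (CA). In type (SP), Lemma~\ref{lem:tree} gives $H\cong\mathcal E$.

In type (CA), the roots and cut vertices of $B$ lie in $Y$. Let $B'$ be the chain of blocks between the roots, and put $F=C_q(B')$. Then $v(F)/e(F)=v(H)/e(H)=(\Delta+1)/(2\Delta)$, so Lemma~\ref{lem:known}(c) gives $e(F)\ge e(H)$. Hence $B=B'$ is a chain of copies of $K_{2,\Delta}$ rooted in the part of size $\Delta$.

\medskip\noindent\emph{Case 3: there is a shared vertex and $c=2$.}
By Lemma~\ref{lem:neighbour}, the vertex $x_*$ has at least $\mu+1\ge3$ neighbours in $H^\circ$. So $H$ is of type (CA), $\mu=2$ and $\Delta=4$. Every vertex lies in at most two tiles. Two tiles have at most one common vertex, since $H$ contains no $K_{2,4}$.

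\begin{claim}\label{cl:triangle}
If some vertex of $X$ has exactly one shared neighbour, then no three tiles intersect pairwise.
\end{claim}

\begin{proof}
Let $n=|X|$, and let $b$ be the number of shared vertices. By Lemma~\ref{lem:cycle}, the vertices of degree four induce a forest. It has $n+b$ vertices and $4b$ edges, so $n-3b>0$. By rotational symmetry $q$ divides $n$ and $b$, and hence $n-3b\ge4$. Therefore
\[
 \frac{v(H)-1}{e(H)}=\frac{3n-b-1}{4n}>\frac23 .
\]
Three pairwise intersecting tiles would have $9$ vertices and $12$ edges, contrary to Lemma~\ref{lem:known}(c).
\end{proof}

The \emph{skeleton} of $B$ is the graph on its poles with one edge for each tile. Its non-root vertices have degree two. A \emph{ring} is the union of the tiles along a cycle of the skeleton.

\begin{claim}\label{cl:ring}
A ring with $j$ tiles is a block of $B$ isomorphic to $R_{j,2}$.
\end{claim}

\begin{proof}
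Let $T$ be a tile of the ring, with poles $u,v$. Every other tile has a vertex in $Y\setminus V(T)$. So the other poles of the ring lie in one component of $B-V(T)$, which also contains all neighbours of $u$ and $v$ outside $T$. By Lemma~\ref{lem:theta}, this component and the two vertices of $Y\cap V(T)$ lie in three different components of $B-u-v$. Thus a vertex of $Y\cap V(T)$ belongs to no other tile of the ring, and cannot reach any other vertex of the ring without passing through $u$ or $v$. As $T$ is arbitrary and the poles have no edges outside the ring, the claim follows.
\end{proof}

A ring has at least three poles, and each of its shared vertices is adjacent to two of them. By Lemma~\ref{lem:neighbour}, every ring has at least two shared vertices.

Suppose that the junctions lie in $X$. Then the skeleton consists of cycles and a path $x_0x_1\dots x_n$ between the roots. Let $T_1,\dots,T_n$ be the tiles along this path. If there were a ring, then one farthest from $T_1\cup\dots\cup T_n$ in the block tree would have only one shared vertex. So $B=T_1\cup\dots\cup T_n$.

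Let $T_i$ and $T_j$, with $i<j$, have a common vertex $y\in Y$. Then $j\ge i+2$. If $i<l<j$, then all poles outside $T_l$ lie in one component of $B-V(T_l)$, because $y$ links those before $T_l$ to those after it. This component has neighbours at both poles of $T_l$. By Lemma~\ref{lem:theta}, the tile $T_l$ has no shared vertex. Lemma~\ref{lem:neighbour}, applied to $x_{i+1}$, now forces $j=i+2$. Choose such a pair with $i$ minimal. Then $x_i$ has exactly one shared neighbour, while $T_i,T_{i+1},T_{i+2}$ intersect pairwise. This contradicts Claim~\ref{cl:triangle}.

Hence the junctions lie in $Y$, and all blocks of $B$ are rings. Their shared vertices are the two roots, each in one ring, and the cut vertices of $B$, each in two rings. If there are $n$ rings, this gives $2+2(n-1)=2n$ incidences. So every ring has exactly two shared vertices, and the rings form a chain between the roots.

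The two shared vertices of a ring must together be adjacent to all its poles, so the ring has three or four tiles. With three tiles, some pole has exactly one shared neighbour, contrary to Claim~\ref{cl:triangle}. Thus there are four tiles, and the shared vertices lie in opposite ones. Therefore $B$ is a chain of copies of $\mathcal R$.
\end{proof}

\section{Further questions}

Theorem~\ref{thm:main} is a complete criterion when $v(G)\le e(G)$. For other templates it leaves open the values $s<2k$ allowed by \eqref{eq:slower}. In the proof of sufficiency, the hypothesis $s\ge2k$ is used only to bound $Z(I,0)$. For even $s$ and $m$, the question therefore reduces to at most $2^k-1$ explicit subgraphs without private vertices.

\begin{problem}
For which templates with $v(G)>e(G)$, and which $s<2k$ and $m$, is $G[s,m]$ strongly dominating?
\end{problem}

We have not classified all universal sources \cite[Problem~6.3]{Chen}. Corollary~\ref{cor:count} shows that the answer must be far richer than the list in Theorem~\ref{thm:sources}. The planar case may be more accessible: bipartite planar graphs also satisfy $e\le2v-4$, so the first limit in Proposition~\ref{prop:tiling} still exists, with Eulerian quadrangulations in place of the graphs $K_{2,j}$.

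\begin{problem}
Determine the connected planar strongly dominating graphs.
\end{problem}

\end{document}
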